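\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\done}{\hfill$\square$\medskip}

\title{The Hyodo-Kato theorem for rational homotopy types\\
without the Cartier hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a complete discrete valuation ring $A$ of mixed characteristic $(0,p)$,
with fraction field $F$, uniformizer $\pi$ and perfect residue field $k$.
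Write $W=W(k)$ and $K=W[1/p]$. We give $A$ the log structure generated by
$\pi$ and consider a proper smooth fine log scheme $X$ over $A$. Its generic
fiber is called $X^*$, its special fiber $Y$, and we put
$H^i_{cr}(Y)=H^i_{cr}(Y/W)\otimes K$. When $Y$ is of Cartier type, Hyodo and
Kato (\cite{HK} 5.1) identified $H^i_{DR}(X^*)$ with $H^i_{cr}(Y)\otimes_KF$.
Under the same hypothesis, Kim and Hain (\cite{KH2} Theorem 1) proved that
the De Rham and crystalline rational homotopy types, which are commutative
differential graded algebras (CDGA's), are quasi-equivalent:
\begin{equation}\label{KH}
A_{DR}(X^*)\simeq A_{cr}(Y)\otimes_KF .
\end{equation}

For saturated $X$, Cartier type means exactly that $Y$ is reduced
\cite{Ts2}. This excludes basic examples, such as regular normal crossing
models whose multiplicities are prime to $p$ but not all equal to one.
We will remove the hypothesis. Formula (\ref{KH}) then becomes false, and
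what is true is that its two sides are different fibers of one graded family.

Call the eigenvalues of the monodromy operator $N$ on $H^*_{cr}(Y)$ the
{\em exponents} of $Y$. Let $I$ be the set of non-negative rational numbers
with denominator prime to $p$.

\begin{thm}
Let $X$ be any proper smooth fine log scheme over $A$. There is a CDGA
$\cA(Y)=\bigoplus_{a\in I}\cA_a$, flat over $K[t]$ and graded by weights
with $t$ of weight one, which depends only on $Y$ up to graded
quasi-equivalence and has the following properties.

{\rm (a)} $A_{cr}(Y)\simeq \cA(Y)/(t)$. The part of weight $a$ of
$H^*_{cr}(Y)$ is the generalized eigenspace of $N$ for the eigenvalue $a$.

{\rm (b)} $A_{DR}(X^*)\simeq \cA(Y)\otimes_{K[t],\,t\mapsto\pi}F$.

{\rm (c)} If $X$ is saturated, each exponent lies in $I\cap[0,1)$ and its
denominator divides the multiplicity of some component of $Y$. In this case
$t:\cA_a\to\cA_{a+1}$ is a quasi-isomorphism for every $a\in I$.
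\end{thm}

In the saturated case this has a concrete meaning. The algebra
$\bar\cA=\cA(Y)/(t-1)=\bigoplus_{0\le a<1}\bar\cA_a$ is graded modulo $\Z$,
and by (c) the natural map
$\cA(Y)\to\bigoplus_{a\in I}\bar\cA_{a\bmod 1}\,t^a$ is a quasi-isomorphism.
Both homotopy types are therefore obtained from $\bar\cA$ by altering the
products
$$\bar\cA_a\otimes\bar\cA_b\to\bar\cA_{a+b-1},\qquad a+b\ge1 .$$
Multiplying them by $\pi$, over $F$, gives $A_{DR}(X^*)$. Replacing them by
zero gives $A_{cr}(Y)$. In particular, the cohomological theorem survives.

\begin{cor}
If $X$ is saturated, there are isomorphisms
$$H^i_{DR}(X^*)\simeq H^i_{cr}(Y)\otimes_KF,$$
functorial in $X$, which are those of Hyodo and Kato when $Y$ is reduced.
Moreover, {\rm(\ref{KH})} holds whenever $N$ is nilpotent, for example when
$X$ is saturated and all multiplicities of $Y$ are powers of $p$.
\end{cor}

When there is no horizontal boundary we can say exactly when (\ref{KH})
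holds, and the answer depends only on the generic fiber. Put
$V^i=H^i_{et}(X^*_{\bar F},\Q_p)$, and write
$D_{st}^{F'}(V^i)=(V^i\otimes B_{st})^{\mathrm{Gal}(\bar F/F')}$ for a finite
extension $F'$ of $F$.

\begin{thm}
Suppose that $X$ is saturated and connected, and that its log structure is
trivial on $X^*$. The following are equivalent.

{\rm (i)} There exists a quasi-equivalence {\rm(\ref{KH})}.

{\rm (ii)} The graded $F$-algebras $H^*_{DR}(X^*)$ and
$H^*_{cr}(Y)\otimes_KF$ are isomorphic.

{\rm (iii)} $N$ is nilpotent on $H^*_{cr}(Y)$.

{\rm (iv)} All the Galois representations $V^i$ are semistable.

\noindent
For every $m\ge1$, the dimension of $D_{st}^{F(\pi^{1/m})}(V^i)$ is the
number of exponents $a$ in degree $i$, counted with multiplicity, such that
$ma\in\Z$.
\end{thm}

Thus $V^i$ becomes semistable over a tame extension, as in Nakayama's
$\ell$-adic theorem \cite{Na}. The result of Artin-Mazur type in \cite{KH2}
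also extends, with no enlargement of the ground field.

\begin{cor}
Let $X_1,X_2$ be proper smooth fine log schemes over $A$ whose special fibers
are isomorphic over the log point. Then
$A_{DR}(X_1^*)\simeq A_{DR}(X_2^*)$ over $F$.
\end{cor}

Three examples in Section 5 mark the limits of these statements. For an
elliptic curve with reduction of type $I_0^*$, the unipotent crystalline
fundamental group is free of rank two, so (\ref{KH}) fails. Without
saturation, the two cohomologies can have different dimensions. Finally, log
smoothness cannot be weakened to log regularity: there are regular normal
crossing models with isomorphic log special fibers whose generic fibers have
different Betti numbers.

The Hyodo-Kato isomorphism has been reconstructed several times since
\cite{KH2}: by Beilinson (\cite{Be} 1.16), by Ertl and Yamada \cite{EY}, by
Colmez and Nizio\l{} \cite{CN} for formal schemes that need not be proper,
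and recently by Binda and Saito \cite{BS} in an integral and multiplicative
form. All of these assume Cartier type or semistability. The theories
attached to arbitrary varieties in \cite{Be} and \cite{CN} are built by
descent from such models over extension fields, so they do not describe the
crystalline cohomology of a given non-reduced $Y$. Our results are rational
and concern proper $X$; we do not treat the integral or non-proper questions.

The usual proofs depend on Frobenius being an isogeny. Here it need not be:
it multiplies exponents by $p$, so it is nilpotent on the part of
$H^*_{cr}(Y)$ of positive weight. We work over a disc with coordinate $t$ and
show that Frobenius becomes invertible once both $p$ and $t$ are inverted.
This is enough for a variant of Dwork's trick \cite{Kz}, applied to all
generalized eigenvectors of the Gauss-Manin connection. The algebra $\cA(Y)$
is a cochain model for the space of these vectors. The passage to the generic
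fiber follows Berthelot and Ogus \cite{BO}. Part (c) is a $p$-adic analogue
of a theorem of Steenbrink \cite{St}, whose logarithmic generalizations over
$\mathbf C$ are in \cite{IKN}. The device of adjoining a logarithm of $t$ to
a CDGA is taken from \cite{KH1}.

Log structures are suppressed from the notation, and smoothness and
differential forms are meant in the logarithmic sense. \'Etale maps are
strict. Two CDGA's are {\em quasi-equivalent} if a chain of multiplicative
quasi-isomorphisms joins them. We often use that over a principal ideal
domain, a quasi-isomorphism of torsion-free complexes remains one after any
base change.

\section{Brief review}

This section fixes cochain models. The material is standard and does not use
the Cartier hypothesis; see \cite{K1} sections 3--6, \cite{HK} section 2 and
\cite{KH2} section 2.

Give $W[[t]]$ the $(p,t)$-adic topology, the log structure $1\mapsto t$, and
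the Frobenius $\sigma$ with $\sigma(t)=t^p$. Let $S$ be the $p$-adic
completion of $W[t/p]$. Then $B=S[1/p]$ is the ring of analytic functions on
the disc $|t|\le|p|$, a principal ideal domain. We use three
$W[[t]]$-algebras $\Lambda$ as bases, with the induced log structures and the
divided powers on $(p)$. Over each $\Lambda/p$ we have a proper smooth log
scheme $Y^\Lambda$:
$$\begin{array}{c|ccc}
\Lambda & W\ (t\mapsto0) & S & A\ (t\mapsto\pi)\\ \hline
Y^\Lambda & Y & Y\otimes_kS/p & X\otimes_AA/p
\end{array}$$

Let $P$ be a fine monoid and $\tau\in P$ an element of infinite order such
that $P^{gp}/\Z\tau$ has no $p$-torsion. Write $x^m$ for the monomials of
$W[P]$ and put $t=x^\tau$. A {\em frame} is a formal log scheme $Z=\Spf R$
with chart $P$, where $R$ is the $(p,t)$-adic completion of an \'etale
$W[P]$-algebra. The ring $R$ is noetherian and flat over $W[P]$ and $W[[t]]$.
It has a unique Frobenius lift $\phi$ with $\phi(x^m)=x^{pm}$. The
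$\Z_p$-modules $L=P^{gp}\otimes\Z_p$ and $\bar L=L/\Z_p\tau$ are free, and the
absolute and relative De Rham complexes of $Z$ are
$$\tilde\Omega_Z=R\otimes\textstyle\bigwedge L,\qquad
\Omega_Z=R\otimes\textstyle\bigwedge\bar L .$$
Here `absolute' means over $W$ with trivial log structure, and `relative'
means over $W[[t]]$. Put $\theta=d\log t=1\otimes\tau$. A homomorphism
$\lambda:P^{gp}\to\Z_p$ gives a contraction $i_\lambda$ and a unique
continuous $W$-derivation $\partial_\lambda$ of $R$ with
$\partial_\lambda x^m=\lambda(m)x^m$. Cartan's formula
\begin{equation}\label{cartan}
d\,i_\lambda+i_\lambda d=\partial_\lambda\otimes1
\end{equation}
holds on $\tilde\Omega_Z$, and on $\Omega_Z$ if $\lambda(\tau)=0$.

By \cite{K1} 3.5, the formal completion $\hat X$ has an \'etale cover
$\hat X_0=Z_0\otimes_{W[[t]]}A$, where $Z_0$ is a finite disjoint union of
frames. If $X$ is saturated, the monoids can be taken saturated. Let
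$Y^\Lambda_\bullet$ be the \v Cech nerve of the induced cover of $Y^\Lambda$,
and $Z_n$ the $(n+1)$-fold product of $Z_0$ over $W[[t]]$. Let
$D_{n,\Lambda}$ be the ring of the $p$-adically completed log divided power
envelope of $Y_n^\Lambda$ in $Z_n\hot\Lambda$. The crystalline complexes
$$C^n_\Lambda=D_{n,\Lambda}\otimes_{\cO(Z_n)}\Omega_{Z_n}$$
form a cosimplicial CDGA $C_\Lambda$, whose total complex computes the
crystalline cohomology of $Y^\Lambda$ over $\Lambda$. Its terms are flat over
$\Lambda$. Indeed, $Y^\Lambda$ is integral over $\Lambda/p$ because the base
has the chart $\N$, so \cite{HK} 2.22 gives flatness modulo each power of
$p$, and $\Lambda$ is noetherian.

Each level can be computed on frames. The first projection $Y_n\to Y_0$ lifts
uniquely to an \'etale map $Z_n'\to Z_0$, and $Z'_n$ is again a disjoint
union of frames. The first projection from the envelope to $Z_0$ lifts
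uniquely to $Z_n'$. The resulting map
\begin{equation}\label{local}
\Omega_{Z'_n}\hot_{W[[t]]}\Lambda\longrightarrow C^n_\Lambda
\end{equation}
is a quasi-isomorphism, since both sides compute the crystalline cohomology
of $Y^\Lambda_n$. By uniqueness of the lifts, it is compatible with Frobenius
and with change of base.

Navarro Aznar's Thom-Whitney functor $s_{TW}$ \cite{NA} takes cosimplicial
CDGA's in characteristic zero to CDGA's. It is exact, and integration gives a
natural quasi-isomorphism $s_{TW}\to\Tot$. Put
$$E_\Lambda=s_{TW}(C_\Lambda\otimes\Q).$$
Then $E_A\simeq A_{DR}(X^*)$ by the crystalline Poincar\'e lemma and formal
GAGA. We take $E_W$ as the definition of $A_{cr}(Y)$. For $Y$ of Cartier type
it agrees with the De Rham-Witt definition, as recalled in \cite{KH2}
section 2. The Godement resolutions used there can be omitted because the
$Y_n$ are affine.

The complex $E_S$ is torsion-free over $B$. The $p$-adically complete complex
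$\Tot C_S$ is perfect over the regular ring $S$, since modulo $p$ it computes
the De Rham cohomology of the proper log scheme $Y^S$. Hence each $H^i(E_S)$
is a finitely generated $B$-module. For the same reason, completion does not
affect base change: for any homomorphism $S\to\Lambda$,
\begin{equation}\label{bc}
H^*\bigl(E_S\otimes_B\Lambda[1/p]\bigr)
=H^*\bigl(\Tot(C_S\hot_S\Lambda)\bigr)[1/p].
\end{equation}

Fix $r$ with $p^r>[F:K]$. Let $\iota:S\to A$ be $\sigma^r$ on $W$ and send
$t$ to $\pi^{p^r}$. There are maps of CDGA's
$$\spe:E_S\to E_W,\qquad \varphi:E_S\to E_S,\qquad \psi:E_S\to E_A,$$
semilinear over $t\mapsto0$, $\sigma$ and $\iota$ respectively. They are
induced by the identity, $\phi$ and $\phi^r$ on $Z_\bullet$. The last one
exists because the $r$-th power of the Frobenius of $X\otimes A/p$ factors
through $Y$.

The derivation $t\partial_t$ acts on $\Lambda=W$ and $\Lambda=S$, and log
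derivations extend uniquely to divided power derivations of envelopes. For
these two bases we may therefore use $\tilde\Omega_{Z_n}$ in place of
$\Omega_{Z_n}$. This gives CDGA's $\tilde C^n_\Lambda$, $\tilde E_\Lambda$
and an exact sequence
\begin{equation}\label{GM}
0\to E_\Lambda[-1]\stackrel{\theta}{\longrightarrow}\tilde E_\Lambda
\to E_\Lambda\to0 .
\end{equation}
Its connecting map is the Gauss-Manin operator $\nabla$ on $H^i(E_S)$, and
the monodromy operator $N$ on $H^i(E_W)=H^i_{cr}(Y)$. This fixes our sign for
$N$. The maps $\spe$ and $\varphi$ extend to the absolute complexes, with
$\varphi(\theta)=p\theta$. So $\spe\circ\nabla=N\circ\spe$ and
$\nabla\varphi=p\varphi\nabla$.

\section{Finite vectors}

A {\em connection} on a $B$-module $H$ is a $K$-linear map $\nabla$ with
$\nabla(fh)=tf'h+f\nabla h$. We write $H_a$ for the set of vectors killed by
a power of $\nabla-a$. Sums of such vectors are called {\em finite}. The
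following is the form of Dwork's trick that we need.

\begin{lem}
Let $H$ be a finitely generated $B$-module with a connection $\nabla$ and a
$\sigma$-linear map $\varphi$ such that $\nabla\varphi=p\varphi\nabla$.
Assume that the eigenvalues of $\nabla$ on $H/tH$ lie in $I$, and that
$\sigma^*H\to H$ is bijective after inverting $t$. Then
$M=\bigoplus_{a\in I}H_a$ is a finitely generated graded $K[t]$-module,
$$M\otimes_{K[t]}B\simeq H,$$
and $\sigma^*M\to M$ is bijective after inverting $t$.
\end{lem}

{\em Proof.}
We first observe that the torsion of a finitely generated $B$-module with
connection is killed by a power of $t$. It is stable under $\nabla$, so a
generator $f$ of its annihilator divides $tf'$. Hence $f$ has no zero other
than the origin. In particular, $H$ embeds in $\hat H=H\otimes_BK[[t]]$.

For the moment let $M$ denote $\bigoplus_{a\in I}\hat H_a$. The eigenvalues
of $\nabla$ on $t^nH/t^{n+1}H$ lie in $n+I$. So for $n>a$ the operator
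$\nabla-a$ is bijective on $t^n\hat H$, and $\hat H_a=(H/t^nH)_a$. Taking
generalized eigenspaces is exact on finite-dimensional spaces, so
$M/t^nM=H/t^nH$ for all $n$. By the graded Nakayama lemma $M$ is finitely
generated, and then $M\otimes_{K[t]}K[[t]]=\hat H$.

We have $\varphi(\hat H_a)\subset\hat H_{pa}$. The kernel and cokernel of
$\sigma^*M\to M$ are graded, and they are torsion because they become so
over $K[[t]]$. They are therefore killed by a power of $t$.

We now show that $M\subset H$. The modules $M$, $H$ and $\hat H$ have the
same torsion, so we may assume them free. Choose a basis of $H$ and a basis
of $M$. Let $\Phi$ and $\Phi_0$ be the matrices of $\varphi$ in these bases,
and let $U$, with entries in $K[[t]]$, express the second basis in terms of
the first. Then $\Phi\,\sigma(U)=U\Phi_0$, so $U$ is fixed by the additive
operator
$$T(V)=\Phi\,\sigma(V)\,\Phi_0^{-1}.$$
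Choose $c$ such that $t^c\Phi_0^{-1}$ has entries in $K[t]$, and take $n$
with $(p-1)n>c$. On matrices with entries in $t^nK[[t]]$, the operator $T$
strictly increases the order of vanishing, so $1-T$ is injective there. For
$f\in t^nB$, the supremum norm satisfies
$\|\sigma f\|\le|p|^{(p-1)n}\|f\|$. After increasing $n$, it follows that $T$
is a contraction on matrices with entries in $t^nB$, so $1-T$ is bijective on
these.

Write $U=U_0+V$, with $U_0$ polynomial and $V\equiv0\bmod t^n$. The matrix
$(1-T)V=TU_0-U_0$ has entries in $B[1/t]\cap t^nK[[t]]=t^nB$. Hence so does
$V$. This proves $M\subset H$, so $M$ is the module of the statement.

Finally, the kernel and cokernel of $M\otimes B\to H$ are finitely generated
modules with connection that vanish after tensoring with $K[[t]]$. By the
first observation they are zero.
\done

To solve differential equations we shrink the disc. Let $\cO$ be the ring of
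power series over $K$ converging for $|t|<|p|$. It is flat over $B$, and
$\sigma$ and $\iota$ extend to maps $\cO\to\cO$ and $\cO\to F$.

\begin{lem}
In the situation of Lemma 1, let $a\in I$. Then $H\otimes_B\cO$ is the direct
sum of $H_a$ and a $\nabla$-stable subspace on which $\nabla-a$ is bijective.
\end{lem}

{\em Proof.}
Choose $c>a$ such that $t:H_b\to H_{b+1}$ is bijective for all $b\ge c$.
By Lemma 1,
$$H\otimes_B\cO=\bigoplus_{b<c}H_b\ \oplus
\bigoplus_{c\le b<c+1}H_b\otimes_K\cO ,$$
and both sums are finite. Only the second needs attention. Let $\nu$ be the
nilpotent operator $\nabla-b$ on $H_b$. On $H_b\otimes t^n$ the inverse of
$\nabla-a$ is $\sum_j(-\nu)^j(n+b-a)^{-j-1}$. Since $b-a$ is a positive
rational number, the $p$-adic absolute value of $(n+b-a)^{-1}$ is $O(n)$.
These inverses thus grow at most polynomially in $n$, and they preserve
convergence on the open disc.
\done

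We can now define the algebra of Theorem 1. Put $E=E_S\otimes_B\cO$ and
$\tilde E=\tilde E_S\otimes_B\cO$, with $df=tf'\theta$ for $f\in\cO$. Adjoin
symbols $u$ and $\epsilon^a$ of degree zero, which stand for $\log t$ and
$t^{-a}$:
$$\cA(Y)=\bigoplus_{a\in I}\tilde E[u]\,\epsilon^a,\qquad
\epsilon^a\epsilon^b=\epsilon^{a+b},\qquad du=\theta,\qquad
d\epsilon^a=-a\theta\epsilon^a .$$
The element $t\epsilon^1$ is a cocycle of weight one. {\em We let the
variable of $K[t]$ act on $\cA=\cA(Y)$ through this element.} Then $\cA$ is
graded and torsion-free over $K[t]$, hence flat. Setting $\theta=0$, $u=0$
and $\epsilon^a=1$ gives a map of CDGA's over $K[t]$,
$$\ev:\cA\to E .$$
Frobenius extends to a $\sigma$-linear endomorphism of $\cA$, compatible with
$\ev$, by $\varphi(u)=pu$ and $\varphi(\epsilon^a)=\epsilon^{pa}$.

\begin{prop}
Suppose that every $H^i(E_S)$ satisfies the hypotheses of Lemma 1, and let
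$M^i$ be its module of finite vectors. Then $\ev$ identifies $H^i(\cA)$ with
$M^i$. Consequently
$$\cA\otimes_{K[t]}\cO\to E\qquad\mbox{and}\qquad
(\sigma^*\cA)[1/t]\to\cA[1/t]$$
are multiplicative quasi-isomorphisms.
\end{prop}

{\em Proof.}
From (\ref{GM}) we get an exact sequence
\begin{equation}\label{Aa}
0\to E[u][-1]\to\cA_a\to E[u]\to0 ,
\end{equation}
whose connecting map on $H^i(E)[u]$ is $\nabla-a+\partial_u$. Decompose
$H^i(E)$ as in Lemma 2. On polynomials with coefficients in the complement of
$M^i_a$, the connecting map is bijective because $\partial_u$ is locally
nilpotent. On $M^i_a[u]$ it equals $e^{-u\nu}\partial_ue^{u\nu}$, where
$\nu=\nabla-a$. So it is surjective, with kernel $e^{-u\nu}M^i_a$. Setting
$u=0$ gives $H^i(\cA_a)\simeq M^i_a$. The remaining assertions follow from
Lemma 1 by flatness.
\done

\section{Proof of theorem}

We must check the two hypotheses of Lemma 1. Both checks are local, and both
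use a filtration by monomials. Recall that a {\em face} of a fine monoid $Q$
is a submonoid $G$ such that $q+q'\in G$ implies $q,q'\in G$. A face
satisfies $G^{gp}\cap Q=G$. We view $W[G]$ as the quotient of $W[Q]$ by the
monomials outside $G$.

\begin{lem}
Let $Q\subset P$ be fine monoids with $W[P]$ finite over $W[Q]$, and let
$J\subset P$ be stable under addition of $Q$. There is a chain of $Q$-stable
sets $J=J_0\subset\cdots\subset J_l=P$ with
$J_i\setminus J_{i-1}=m_i+G_i$, where $m_i\in P$ and $G_i$ is a face of $Q$.
Thus $W[J_i]/W[J_{i-1}]=x^{m_i}W[G_i]$ as $W[Q]$-modules.
\end{lem}

{\em Proof.}
If $J\ne P$, choose $m\notin J$ such that the ideal
$\{q\in Q:m+q\in J\}$ is maximal among ideals of this form. If $q$ is outside
this ideal, then $m+q$ gives the same ideal by maximality. So the complement
$G$ of the ideal is a face. Put $J_1=J\cup(m+Q)$ and repeat. The process
stops because $W[P]$ is a noetherian $W[Q]$-module.
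\done

\begin{lem}
The exponents of $Y$ lie in $I$. If $X$ is saturated, each of them is less
than $1$ and has denominator dividing the multiplicity of a component of $Y$.
\end{lem}

{\em Proof.}
Let $a$ be an exponent, and extend scalars to $K(a)$. By (\ref{GM}), the
complex $(\tilde E_W,d-a\theta)$ is not acyclic, since its connecting map is
$N-a$. So some $(\tilde C^n_W\otimes K(a),d-a\theta)$ is not acyclic. This
complex is an extension of two copies of the relative complex, so
(\ref{local}) applies to it. We obtain a frame $Z=\Spf R$, with special fiber
\'etale over $Y$, such that
$$\bigl((\tilde\Omega_Z/t)\otimes_WK(a),\ d-a\theta\bigr)$$
is not acyclic. By (\ref{cartan}), the operators
$\partial_\lambda-a\lambda(\tau)$ on this complex are homotopic to zero.
Take $\lambda$ with $\lambda(\tau)=1$. If $|a|>1$, then $\partial_\lambda-a$
would be invertible by a geometric series. Hence $|a|\le1$.

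Apply Lemma 3 with $Q=P$ and $J=\tau+P$. As $R$ is flat over $W[P]$, we get a
finite filtration of the complex, stable under all the $i_\lambda$. Its
quotients are
$$x^mR_G\otimes\textstyle\bigwedge L\otimes K(a),\qquad
R_G=R\otimes_{W[P]}W[G].$$
Here $m+G$ is disjoint from $\tau+P$, so $\tau\notin G$. Fix a quotient that
is not acyclic. If $\lambda:P^{gp}\to\Z$ vanishes on $G$, then
$\partial_\lambda$ is zero on $R_G$. The scalar $\lambda(m)-a\lambda(\tau)$
is then homotopic to zero on our quotient, so it vanishes. No positive
multiple of $\tau$ lies in $G^{gp}$. It follows that $a$ is rational, and
that we can write $a=j/n$ with $n>0$ and
$$nm+g=j\tau+g',\qquad g,g'\in G .$$
If $j<0$, this forces $\tau\in G$. So $a\in I$.

Now let $P$ be saturated. If $j\ge n$, then
$$n(m+g-\tau)=(j-n)\tau+g'+(n-1)g\in P,$$
so $m+g\in\tau+P$, a contradiction. Hence $a<1$. Choose a facet
$G_1\supset G$ that does not contain $\tau$, and let
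$v:P^{gp}\to P^{gp}/G_1^{gp}=\Z$ be its valuation. Then
$a\,v(\tau)=v(m)$. Since $R_G\ne0$, the scheme $\Spec(R_{G_1}/p)$ is not
empty. Its components are components of the special fiber of $Z$, of
multiplicity $v(\tau)$.
\done

The next lemma replaces the isogeny property of Frobenius (\cite{HK} 2.24).

\begin{lem}
Let $Z$ be a frame. The cone of
$\phi:\Omega_Z\otimes_{W[[t]],\sigma}W[[t]]\to\Omega_Z$ is killed by a power
of $pt$ as an object of the derived category of $W[[t]]$-modules.
\end{lem}

{\em Proof.}
Objects killed by a power of $pt$ are stable under extension, so we may
filter. Put $Q=pP+\N\tau\subset P$. Each element of $Q$ is uniquely
$pm+j\tau$ with $m\in P$ and $0\le j<p$, because $\tau\notin pL$ and
$P^{gp}$ has no $p$-torsion. Hence Frobenius identifies
$W[P]\otimes_{W[t],\sigma}W[t]$ with $W[Q]$, and
$R'=R\otimes_{W[[t]],\sigma}W[[t]]$ is the completion of an \'etale
$W[Q]$-algebra. Since the relative Frobenius of an \'etale map is an
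isomorphism, we have
$$R'\subset R'\otimes_{W[Q]}W[P]=R .$$
In degree $q$, the map of the lemma is $p^q$ times the inclusion of the
subcomplex $R'\otimes\bigwedge\bar L$. It therefore suffices to treat
$(R/R')\otimes\bigwedge\bar L$.

Apply Lemma 3 with $J=Q$. We are reduced to a complex
$$x^mR'_G\otimes\textstyle\bigwedge\bar L,\qquad R'_G=R'\otimes_{W[Q]}W[G],$$
where $G$ is a face of $Q$, $m\in P$, and $m+G$ is disjoint from $Q$.
Formula (\ref{cartan}) holds on it. If $\tau\notin G$, the complex is killed
by $t$. So assume $\tau\in G$.

We claim that $m$ is non-zero in $(P^{gp}/G^{gp})\otimes\Z_p$. Otherwise
$nm\in G^{gp}$ for some $n>0$ prime to $p$. As $pm\in Q$, we get
$n(pm)\in G^{gp}\cap Q=G$, and so $pm\in G$. Then $m\in G^{gp}$ and $m+G$
meets $G$, a contradiction.

By the claim there is a $\Z_p$-linear map $\bar L\to\Q_p/\Z_p$ that kills $G$
but not $m$. Lift it to a map $\bar L\to\Q_p$ and divide by its value at $m$.
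We obtain $\lambda:\bar L\to\Q_p$ with
$$\lambda(m)=1,\qquad \lambda(G)\subset p\Z_p .$$
Let $\delta$ be the $W[[t]]$-linear derivation of $R'_G$ attached to
$p^{-1}\lambda|_G$, and choose $c$ with $p^c\lambda(\bar L)\subset\Z_p$. Then
$$\partial_{p^c\lambda}(x^mf)=p^c\,x^m(1+p\delta)f,\qquad f\in R'_G .$$
The ring $R'_G$ is $p$-adically complete and $p$-torsion-free, so $1+p\delta$
defines an automorphism of the complex. By (\ref{cartan}), multiplication by
$p^c$ is homotopic to zero.
\done

\begin{prop}
The maps
$$\spe:E_S/tE_S\to E_W,\quad
\varphi:(\sigma^*E_S)[1/t]\to E_S[1/t],\quad
\psi:E_S\otimes_{B,\iota}F\to E_A$$
are quasi-isomorphisms. Every $H^i(E_S)$ satisfies the hypotheses of Lemma 1.
\end{prop}

{\em Proof.}
By (\ref{bc}) we may use completed tensor products and work in one
cosimplicial degree at a time. By (\ref{local}) we may then work on a frame.
There the three maps are obtained from
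$$\phi^j:\Omega_Z\otimes_{W[[t]],\sigma^j}W[[t]]\to\Omega_Z,\qquad j=0,1,r,$$
by completed base change to $W$, $S$ and $A$ respectively. The terms are flat,
so these are derived completed base changes. The first map is the identity.
By Lemma 5, iterated, the cones of the others are killed by a power of $pt$.
This proves the first assertion, since $pt$ is invertible in $B[1/t]$ and in
$F$.

It follows that $H^i(E_S)/t$ embeds in $H^i_{cr}(Y)$, compatibly with
$\nabla$ and $N$. Lemma 4 now gives the condition on eigenvalues.
\done

{\em Proof of Theorem 1.}

Propositions 1 and 2 both apply. The map $\cA\otimes_{K[t]}\cO\to E$ remains
a quasi-isomorphism after any base change, because both sides are base
changes of torsion-free complexes over principal ideal domains. Setting $t=0$
gives multiplicative quasi-isomorphisms
$$\cA/(t)\stackrel{\ev}{\longrightarrow}E_S/tE_S
\stackrel{\spe}{\longrightarrow}E_W=A_{cr}(Y).$$
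In weight $a$ the composite factors through $\tilde E_W[u]\epsilon^a$. As in
(\ref{Aa}), a cohomology class of this complex gives a polynomial
$h\in H^*_{cr}(Y)[u]$ with $(N-a)h=-\partial_uh$. Its image $h(0)$ is killed
by a power of $N-a$. This proves (a).

Base change along $\iota$ gives the chain
\begin{equation}\label{chain}
\cA\otimes_{K[t],\,t\mapsto\pi}F
\stackrel{\varphi^r}{\longleftarrow}\cA\otimes_{K[t],\iota}F
\stackrel{\ev}{\longrightarrow}E_S\otimes_{B,\iota}F
\stackrel{\psi}{\longrightarrow}E_A\simeq A_{DR}(X^*)
\end{equation}
of maps of CDGA's over $F$. The first is the fiber at $t=\pi$ of
$(\sigma^r)^*\cA[1/t]\to\cA[1/t]$. So the first two are quasi-isomorphisms by
Proposition 1, and the third is one by Proposition 2. This proves (b).

The first assertion of (c) is Lemma 4. Together with (a), it shows that
$\cA_{a+1}/t\cA_a$ is acyclic for all $a\in I$, which is the second.

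It remains to see that $\cA(Y)$ depends only on $Y$. Its construction uses
only an affine \'etale cover $Y_0$ and a closed immersion of $Y_0$ in an
affine $Z_0$ smooth over $W[[t]]$. Two such choices are dominated by their
product. The projections induce quasi-isomorphisms on $E_S$, hence graded
multiplicative quasi-isomorphisms on $\cA$ by (\ref{Aa}).
\done

Corollary 2 is immediate from (b).
\medskip

{\em Proof of Corollary 1.}

If $N$ is nilpotent, $\cA/(t)$ is acyclic in all positive weights. By
induction on the integer part of the weight, $\cA_0\otimes_KK[t]\to\cA$ is a
quasi-isomorphism. Then $A_{cr}(Y)\simeq\cA_0$ and
$A_{DR}(X^*)\simeq\cA_0\otimes F$. By (c), this applies when $X$ is saturated
and the multiplicities are powers of $p$.

For any saturated $X$, parts (a) and (c) give
$$H^i_{cr}(Y)=\bigoplus_{a<1}M^i_a,\qquad M^i=H^i_{cr}(Y)\otimes_KK[t].$$
So (\ref{chain}) induces an isomorphism
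$H^i_{cr}(Y)\otimes F\simeq H^i_{DR}(X^*)$. Let
$\rho:M^i\to H^i_{DR}(X^*)$ be the map induced by (\ref{chain}). It is the
unique $K$-linear map satisfying
\begin{equation}\label{rho}
\rho(t\xi)=\pi\rho(\xi),\qquad \rho(\varphi^r\xi)=\psi(\xi),
\end{equation}
because $\varphi^r(M^i)$ generates $M^i[1/t]$. This description involves only
functorial maps on crystalline cohomology, so $\rho$ is functorial in $X$.
Increasing $r$ by one replaces $\psi$ by $\psi\varphi$, so $\rho$ does not
depend on $r$.

Suppose $Y$ is reduced. Then $M^i_0=H^i_{cr}(Y)$, and $\varphi$ is bijective
on it. The inclusion of $M^i_0$ is the only $\varphi$-equivariant section of
$H^i(E_S)\to H^i_{cr}(Y)$, since the difference of two such sections takes
values in $\bigcap_jt^{p^j}H^i(E_S)=0$. It is therefore the image of the
section of \cite{HK} 4.13, which is defined over the completed divided power
algebra on $t$, a ring that maps to $S$. The map of \cite{HK} section 5
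applies $\varphi^{-r}$, then this section, and then pulls back to
$X\otimes A/p$ by the $r$-th power of Frobenius. By (\ref{rho}) it equals
$\rho$.
\done

{\em Proof of Theorem 2.}

Embed $B_{st}$ in $B_{dR}$ using the branch $\log\pi=0$. The De Rham
comparison theorem then makes $D^{F'}_{st}(V^i)$ a subspace of
$H^i_{DR}(X^*)\otimes_FF'$, compatibly with extension of $F'$. We use the
semistable comparison theorem in the following form (\cite{Ni}, \cite{Be}
section 3, \cite{NN}; the case of semistable schemes is \cite{Ts1}).
\begin{quote}
Suppose $X^*_{F'}$ is the generic fiber of a proper smooth fine saturated log
scheme over the integers of $F'$, with special fiber of Cartier type. If
$\pi'$ is a uniformizer of $F'$ with $\log\pi'=0$, then $D^{F'}_{st}(V^i)$ is
the image of the Hyodo-Kato map attached to $\pi'$.
\end{quote}

Let $n$ be a multiple of $m$ and of all the multiplicities of $Y$. Put
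$\pi'=\pi^{1/n}$ and $F'=F(\pi')$, and let $X'$ be the saturated base change
of $X$ to $A[\pi']$. It is log regular, hence normal \cite{K2}. At each
generic point of its special fiber $Y'$, the log structure is generated by
$\pi'$, by the choice of $n$. So $Y'$ is reduced, hence of Cartier type
\cite{Ts2}. We mark the objects attached to $X'$ with a prime.

The map $X'\to X$ and the substitution $t=t'^n$ induce
$g:H^i(E_S)\to H^i(E'_{S'})$. For $r$ large,
$$\nabla'g=ng\nabla,\qquad \varphi'g=g\varphi,\qquad \psi'g=\psi\otimes1 .$$
For an exponent $a$, the first relation gives
$g(M^i_a)\subset M'^i_{na}=t'^{\,na}M'^i_0$. The other two give
$\rho'g=\rho\otimes1$, by (\ref{rho}). Hence $\pi'^{-na}\rho(M^i_a)$ lies in
$\rho'(M'^i_0)$, which is $D^{F'}_{st}(V^i)$. Comparing dimensions by
Corollary 1, we find
$$D^{F'}_{st}(V^i)=\bigoplus_{0\le a<1}\pi'^{-na}\rho(M^i_a).$$
To get the corresponding space for $F(\pi^{1/m})$, intersect with
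$H^i_{DR}(X^*)\otimes F(\pi^{1/m})$. The elements $\pi'^{-j}$, $0\le j<n$,
form a basis of $F'$ over $F$. So the intersection consists of the summands
with $ma\in\Z$. This proves the last assertion, and for $m=1$ it gives
(iii) $\Leftrightarrow$ (iv).

Corollary 1 gives (iii) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) is
clear. Assume (ii). Since $X$ is normal, flat and connected, $X^*$ is
connected, of dimension $d$ say. Then $H^0_{DR}(X^*)$ is a field, so
$H^0_{cr}(Y)$ is reduced. Classes of positive weight are nilpotent, so
$H^0_{cr}(Y)$ has weight zero. Therefore $V^0$ is semistable. By duality so
is $V^{2d}$, and $H^{2d}_{cr}(Y)$ has weight zero too.

Weights are non-negative and add under products. A class of positive weight
in $H^i_{cr}(Y)$ thus has zero product with all of $H^{2d-i}_{cr}(Y)$. By
(ii) and Poincar\'e duality for $X^*$, the class is zero. This is (iii).
\done

\section{Examples}

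{\em 1. Formula {\rm(\ref{KH})} fails without the Cartier hypothesis.}
Let $p$ be odd, and let $X^*$ be the twist by $F(\sqrt\pi)$ of an elliptic
curve with good reduction. Its minimal regular model $X$ has type $I_0^*$.
The special fiber has normal crossings and multiplicities $1$ and $2$, so $X$
is smooth and saturated. The representation $V^1$ is a ramified quadratic
twist of a crystalline one, so $D^F_{st}(V^1)=0$. By Theorem 2, both
exponents in degree one are $1/2$.

By Theorem 1, $A_{cr}(Y)$ is quasi-equivalent to the quotient $\cA/\cA_{\ge1}$
by all weights $\ge1$. Choose two cocycles in $\cA_{1/2}$ representing a
basis of $H^1_{cr}(Y)$. Their products vanish in the quotient, so they define
a map of CDGA's
$$H^*(S^1\vee S^1,K)\to\cA/\cA_{\ge1}.$$
It is bijective on $H^0$ and $H^1$ and injective on $H^2$, so the two sides
have the same $1$-minimal model. Hence the fundamental group of $A_{cr}(Y)$
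is free pro-unipotent on two generators. That of $A_{DR}(X^*)$ is
$\mathbf G_a^2$.
\medskip

{\em 2. Corollary 1 needs saturation.}
Let $p$ be odd and put
$$P_\pm=\{(i,j)\in\Z^2:i\ge0,\ \pm j\ge0\}\setminus\{(1,0)\},\qquad
\tau=(2,0).$$
Write $y^iz^j$ for the monomials. Gluing the log schemes $\Spec W[P_\pm]$
along $\Spec W[y,z^{\pm1}]$ gives a smooth fine log scheme $\mathcal X$ over
$W[t]$, where $t=y^2$. It is finite over $\mathbf P^1_{W[t]}$, hence proper.
Let $X$ be its base change to $A$.

The sheaf $\Omega^1_{\mathcal X/W[t]}$ is free on $d\log z$. The only
monomial of the overlap that belongs to neither chart is $y$. So
$H^1(\mathcal X,\cO_{\mathcal X})=Wy$, and both $t$ and $z\partial_z$ act on
it by zero. Hence $H^2_{DR}(\mathcal X/W[t])\simeq W[t]/(t)$. This is the top
cohomology, so it commutes with base change. We find $H^2_{cr}(Y)=K$, while
$H^2_{DR}(X^*)=0$.
\medskip

{\em 3. Theorem 1 and Corollary 2 need log smoothness.}
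Let $C_1$ and $C_2$ be smooth proper curves over $A$, of genus one and two.
The Jacobian of $C_i$ has $p^{2i}$ points killed by $p$ over $\bar F$, and at
most $p^i$ over $\bar k$. After enlarging $A$, we can therefore find a line
bundle $\mathcal L_i$ on $C_i$ that has exact order $p$ on the geometric
generic fiber and is trivial on the special fiber. Choose a generator on the
special fiber, and an isomorphism
$\alpha_i:\mathcal L_i^{\otimes p}\simeq\cO_{C_i}$ whose reduction sends the
$p$-th power of that generator to $1$.

Let $X_i$ be the cyclic cover of $T=C_1\times_AC_2$ defined by $\mathcal L_i$
and $\pi\alpha_i$. In terms of a local lift $x$ of the chosen generator, it
has the equation $x^p=\pi w$ with $w\equiv1\bmod\pi$. The quotient by $x$ is
$T_k$. So $X_i$ is regular, and its special fiber is $p$ times a smooth
divisor. Give $X_i$ the log structure of that divisor.

The units $w$ and the transition functions between the local lifts $x$ are
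all $1$ modulo $\pi$. Both log special fibers are therefore isomorphic, over
the log point, to that of $T\otimes_AA[\pi^{1/p}]$. But the geometric generic
fibers are $\tilde C_1\times C_2$ and $C_1\times\tilde C_2$, where
$\tilde C_i\to C_i$ is a connected \'etale cover of degree $p$. Their first
Betti numbers are $6$ and $2p+4$.

\begin{thebibliography}{30}

\bibitem{Be} Beilinson, A. On the crystalline period map. Camb. J. Math. 1
(2013), 1--51. Available as arXiv:1111.3316.

\bibitem{BO} Berthelot, P.; Ogus, A. $F$-isocrystals and de Rham cohomology.
I. Invent. Math. 72 (1983), 159--199.

\bibitem{BS} Binda, F.; Saito, S. An integral Hyodo--Kato isomorphism.
Preprint (2026), arXiv:2609.00723.

\bibitem{CN} Colmez, P.; Nizio\l, W. On the cohomology of $p$-adic analytic
spaces, I: The basic comparison theorem. Available as arXiv:2104.13448.

\bibitem{EY} Ertl, V.; Yamada, K. Rigid analytic reconstruction of
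Hyodo--Kato theory. Available as arXiv:1907.10964.

\bibitem{HK} Hyodo, O.; Kato, K. Semi-stable reduction and crystalline
cohomology with logarithmic poles. Ast\'erisque 223 (1994), 221--268.

\bibitem{IKN} Illusie, L.; Kato, K.; Nakayama, C. Quasi-unipotent logarithmic
Riemann-Hilbert correspondences. J. Math. Sci. Univ. Tokyo 12 (2005), 1--66.

\bibitem{K1} Kato, K. Logarithmic structures of Fontaine-Illusie. Algebraic
analysis, geometry, and number theory, 191--224, Johns Hopkins Univ. Press,
1989.

\bibitem{K2} Kato, K. Toric singularities. Amer. J. Math. 116 (1994),
1073--1099.

\bibitem{Kz} Katz, N. Travaux de Dwork. S\'eminaire Bourbaki 1971/72,
Exp. 409. Lecture Notes in Math. 317, Springer, 1973.

\bibitem{KH1} Kim, M.; Hain, R. M. A De Rham-Witt approach to crystalline
rational homotopy theory. Compositio Math. 140 (2004), 1245--1276.

\bibitem{KH2} Kim, M.; Hain, R. M. The Hyodo-Kato theorem for rational
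homotopy types. Available as arXiv:math/0210281.

\bibitem{Na} Nakayama, C. Nearby cycles for log smooth families. Compositio
Math. 112 (1998), 45--75.

\bibitem{NA} Navarro Aznar, V. Sur la th\'eorie de Hodge-Deligne. Invent.
Math. 90 (1987), 11--76.

\bibitem{NN} Nekov\'a\v r, J.; Nizio\l, W. Syntomic cohomology and $p$-adic
regulators for varieties over $p$-adic fields. Algebra Number Theory 10
(2016), 1695--1790.

\bibitem{Ni} Nizio\l, W. Semistable conjecture via $K$-theory. Duke Math. J.
141 (2008), 151--178.

\bibitem{St} Steenbrink, J. Limits of Hodge structures. Invent. Math. 31
(1976), 229--257.

\bibitem{Ts1} Tsuji, T. $p$-adic \'etale cohomology and crystalline
cohomology in the semi-stable reduction case. Invent. Math. 137 (1999),
233--411.

\bibitem{Ts2} Tsuji, T. Saturated morphisms of logarithmic schemes. Tunisian
J. Math. 1 (2019), 185--220.

\end{thebibliography}
\end{document}
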